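\documentclass[preprint,12pt]{elsarticle}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\medskip\noindent{\bf Proof.}\;}{\null\hfill $\Box$\par\medskip}

\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\1{\mathbf{1}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\gammalim{\overline{\gamma}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the large scale limit theorem for wavelet coefficients
of subordinated processes with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clausel, Roueff, Taqqu and Tudor showed that the wavelet coefficients of a
non--linear function of a long memory Gaussian sequence, possibly integrated,
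converge at large scales to multiple Wiener--It\^o integrals. We give a short
proof under the same assumptions. It rests on one elementary inequality,
obtained by integrating out the largest of several independent frequencies. This
inequality gives the convergence of the leading chaos, the existence of the
limit and the negligibility of all the other chaoses.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Consider a real, centered, stationary Gaussian sequence $X=\{X_n\}_{n\in\Z}$ of
variance one, whose covariance has the form
\begin{equation}\label{e:sdf}
r(n)=\int_{-\pi}^{\pi}\rme^{\rmi n\lambda}f(\lambda)\,\rmd\lambda\;,\qquad
f(\lambda)=|1-\rme^{-\rmi\lambda}|^{-2d}f^*(\lambda)\;.
\end{equation}
Here $0<d<1/2$, and $f^*$ is even, non--negative and bounded, and is continuous
and positive at $0$. Fix an integer $K\geq0$ and a real function $G$ with
$\E[G(X_0)]=0$ and $0<\E[G(X_0)^2]<\infty$. The process of interest is any
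$Y=\{Y_n\}_{n\in\Z}$ satisfying
\[
(\Delta^KY)_n=G(X_n)\;,\qquad\text{where }(\Delta Y)_n=Y_n-Y_{n-1}\;.
\]
Clausel, Roueff, Taqqu and Tudor~\cite{CRTT} identified the joint limit law of
the wavelet coefficients of $Y$ at large scales, extending the Gaussian result
of~\cite{MRT}. Our purpose is to give a simpler proof of their theorem.

The corresponding theorem for partial sums is due to Dobrushin and
Major~\cite{DM} and to Taqqu~\cite{T75,T79}. We keep the classical plan. One
discards all Hermite terms but the first, as in~\cite{T75}. One then shows, as
in~\cite{DM}, that the rescaled kernel of that term converges locally and has
uniformly small tails. In these works the estimates come from the regular
variation of $r$. The recent treatment of weighted sums in~\cite{Mold} also
assumes it. Under~(\ref{e:sdf}) it may fail: if $f$ is proportional to
$|1-\rme^{-\rmi\lambda}|^{-2d}+\sum_{n\geq1}n^{-2}(1+\cos 2^n\lambda)$, then
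$r(2^n)$ is of order $n^{-2}$.

The proof in~\cite{CRTT}, which is the only one we know of, therefore works with
$f$, and it uses two separate arguments. For the chaoses with long memory, it
cuts the frequency domain into slabs on which the sum of the frequencies stays
in one period of the filter. Each slab is estimated by a singular integral in
several variables, which two changes of variables reduce to one dimension
(Lemmas~6.1, 8.3 and~8.4 there\footnote{All numbers and comments refer to the
June 2010 preprint of~\cite{CRTT}.}). For the chaoses with short memory, it
determines by induction the behavior of the convolution powers of $f$
(Lemmas~4.1 and~8.2 there).

We replace both arguments by Lemma~\ref{lem:max}, whose proof takes a few lines.
View $f$ as the probability density of a random frequency. Given several
independent frequencies, integrate first over the largest one. Its density is
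controlled by the size of the others, and the squared transfer function
contributes only its integral over a period, whatever the shift. There is then
no need for slabs, for convolution powers, or for a distinction between long and
short memory among the higher chaoses. Ordering variables by size is an old
device in power counting~\cite{Hepp}, and conditioning on all summands but the
largest is used for heavy--tailed sums by Asmussen and Kroese~\cite{AK}. Our
contribution is to observe that this one step gives every estimate the theorem
needs.

Sections~\ref{sec:filter}, \ref{sec:intrep} and~\ref{sec:chaos} describe the
filters and recall the standard facts we use about multiple integrals and
Hermite polynomials. The theorem is stated in Section~\ref{sec:result} and
proved in Section~\ref{sec:proof}. Section~\ref{sec:aux} contains the auxiliary
lemma. No result of~\cite{CRTT} is used.

\section{Assumptions on the wavelet filter}\label{sec:filter}

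The setting is that of~\cite{CRTT}. The scale factors are positive integers
$\gamma_j\uparrow\infty$ such that
\begin{equation}\label{e:scale}
\gamma_{j+m}/\gamma_j\to\gammalim_m\in(0,\infty)\quad\text{as }j\to\infty,
\text{ for each }m\in\Z\;.
\end{equation}
Given real filters $h_j$, $j\geq0$, put
\[
W_{j,k}=\sum_{\ell\in\Z}h_j(\gamma_jk-\ell)Y_\ell\;,\qquad
\widehat h_j(\lambda)=\sum_{\tau\in\Z}h_j(\tau)\rme^{-\rmi\lambda\tau}\;.
\]
Three conditions are imposed.
\begin{description}
\item[a.] Every $h_j$ is finitely supported.
\item[b.] For some $M\geq K$, $\alpha>1/2$ and $C>0$,
\[
|\widehat h_j(\lambda)|\leq
\frac{C\gamma_j^{1/2}|\gamma_j\lambda|^M}{(1+\gamma_j|\lambda|)^{M+\alpha}}\;,
\qquad j\geq0,\ |\lambda|\leq\pi\;.
\]
\item[c.] The functions $\gamma_j^{-1/2}\widehat h_j(\cdot/\gamma_j)$ converge
pointwise on $\R$ to a function $\widehat h_\infty$.
\end{description}
From now on $C$ denotes a finite constant whose value may change.

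By a and b, the trigonometric polynomial $\widehat h_j$ has a zero of order at
least $K$ at the origin. Hence
$\widehat h_j(\lambda)=(1-\rme^{-\rmi\lambda})^K\widehat h_j^{(K)}(\lambda)$ for
a finitely supported real filter $h_j^{(K)}$, and
\begin{equation}\label{e:W}
W_{j,k}=\sum_{\ell\in\Z}h_j^{(K)}(\gamma_jk-\ell)\,G(X_\ell)\;.
\end{equation}
Define, for $x\neq0$,
\[
\psi_j(x)=\gamma_j^{-K-1/2}\,\widehat h_j^{(K)}(x/\gamma_j)\,
\1_{\{|x|\leq\pi\gamma_j\}}\;,\qquad
\psi(x)=\frac{\widehat h_\infty(x)}{(\rmi x)^K}\;.
\]
Since $|1-\rme^{-\rmi\lambda}|\geq2|\lambda|/\pi$ on $[-\pi,\pi]$, Condition b
gives $|\psi_j(x)|\leq C(1+|x|)^{-\alpha}$. Condition c gives $\psi_j\to\psi$
pointwise. By dominated convergence,
\begin{equation}\label{e:psi}
\sup_j\|\psi_j\|_\infty<\infty\qquad\text{and}\qquad
\psi_j\to\psi\ \text{ in }L^2(\R)\;.
\end{equation}
Conditions b and c will not be used again.

\section{Integral representations}\label{sec:intrep}

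Let $\widehat W$ be the Hermitian complex Gaussian random measure on $\R$ with
Lebesgue control measure. For $F\in L^2(\R^q)$ with
$F(-\zeta)=\overline{F(\zeta)}$, write
\[
\widehat I_q(F)=\int_{\R^q}^{\prime\prime}F(\zeta)\,
\rmd\widehat W(\zeta_1)\cdots\rmd\widehat W(\zeta_q)
\]
for its multiple Wiener--It\^o integral. We need the following basic properties
(see~\cite[Chapter~4]{Major}). The integral is real--valued, it is $\R$--linear
in $F$, and
\begin{equation}\label{e:iso}
\E[\widehat I_q(F)^2]\leq q!\,\|F\|_2^2\;.
\end{equation}
The variables $\widehat I_1(g)$ are centered and jointly Gaussian, with
$\E[\widehat I_1(g_1)\widehat I_1(g_2)]=\int g_1\overline{g_2}$. Finally, if
$H_q(x)=(-1)^q\rme^{x^2/2}(\rmd/\rmd x)^q\rme^{-x^2/2}$ is the $q$th Hermite
polynomial, It\^o's formula states that
\begin{equation}\label{e:ito}
H_q(\widehat I_1(g))=\widehat I_q(g^{\otimes q})\qquad\text{whenever }\|g\|_2=1\;.
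\end{equation}

\section{Wiener chaos}\label{sec:chaos}

Put $c_p=\E[G(X_0)H_p(X_0)]$, and let $q_0\geq1$ be the Hermite rank of $G$, that
is, the least $p$ with $c_p\neq0$. Then, in $L^2(\Omega)$,
\begin{equation}\label{e:chaos}
G(X_\ell)=\sum_{p\geq q_0}\frac{c_p}{p!}H_p(X_\ell)\;,\qquad
\sum_{p\geq q_0}\frac{c_p^2}{p!}<\infty\;.
\end{equation}
Hermite polynomials of different orders are uncorrelated, and
$\E[H_p(X_\ell)H_p(X_{\ell'})]=p!\,r(\ell-\ell')^p$.

Since $r(0)=1$, the function $f$ is a probability density on $[-\pi,\pi]$. On an
auxiliary probability space, take independent variables $\xi_1,\xi_2,\dots$ with
this density, and set
\[
S_p=\xi_1+\cdots+\xi_p\;,\qquad U_p=\max_{1\leq i\leq p}|\xi_i|\;,\qquad U_0=0\;.
\]
Then $r(n)^p=\E[\rme^{\rmi nS_p}]$. Thus, for finitely supported real weights $b$,
\begin{equation}\label{e:var}
\E\Big[\Big(\sum_\ell b(\ell)H_p(X_\ell)\Big)^2\Big]=p!\,\E\big[|B(S_p)|^2\big]\;,
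\qquad B(\lambda)=\sum_\ell b(\ell)\rme^{\rmi\ell\lambda}\;.
\end{equation}
Write $\delta=1-2d\in(0,1)$. By~(\ref{e:sdf}), for $0<|\lambda|\leq\pi$ and $t>0$,
\begin{equation}\label{e:fbound}
f(\lambda)\leq C|\lambda|^{\delta-1}\qquad\text{and hence}\qquad
\P(|\xi_1|\leq t)\leq Ct^{\delta}\;.
\end{equation}

\section{The result and its interpretation}\label{sec:result}

Let $d(q)=qd+(1-q)/2=(1-q\delta)/2$. The long memory assumption of~\cite{CRTT} is
$q_0<1/(1-2d)$, that is, $q_0\delta<1$. The next statement is Theorem~5.1
of~\cite{CRTT}, with a misprint in the constant corrected (see Remark~1).

\begin{theorem}\label{thm:main}
Assume~(\ref{e:sdf}), (\ref{e:scale}), Conditions a--c and $q_0<1/(1-2d)$. Then,
for $q=q_0$ and all $m,k\in\Z$, the integral
\[
Y^{(q,K)}_{m,k}=\gammalim_m^{1/2}\int_{\R^q}^{\prime\prime}
\frac{\rme^{\rmi k\gammalim_m(\zeta_1+\cdots+\zeta_q)}\;
\widehat h_\infty(\gammalim_m(\zeta_1+\cdots+\zeta_q))}
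{(\rmi(\zeta_1+\cdots+\zeta_q))^K\;|\zeta_1|^d\cdots|\zeta_q|^d}\,
\rmd\widehat W(\zeta_1)\cdots\rmd\widehat W(\zeta_q)
\]
is well defined. Moreover, in the sense of finite--dimensional distributions, as
$j\to\infty$,
\[
\Big\{\gamma_j^{-(d(q_0)+K)}W_{j+m,k},\ m,k\in\Z\Big\}\longrightarrow
\frac{c_{q_0}}{q_0!}\,(f^*(0))^{q_0/2}\,\Big\{Y^{(q_0,K)}_{m,k},\ m,k\in\Z\Big\}\;.
\]
\end{theorem}

As explained in~\cite[Section~5]{CRTT}, the limit can be read as the family of
wavelet coefficients of a generalized Hermite process of order $q_0$.

\medskip
\noindent{\bf Remarks}
\begin{enumerate}
\item The preprint of~\cite{CRTT} prints $c_{q_0}$ in place of $c_{q_0}/q_0!$.
Its own expansion, which is~(\ref{e:chaos}), and its Proposition~6.1 lead to the
constant given here.
\item We allow $1/(1-2d)$ to be an integer. In that case the boundedness of the
convolution powers asserted in~\cite[Lemma~4.1(ii)]{CRTT} fails: for $d=1/4$,
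for instance, $f\star f$ diverges logarithmically at $0$. These boundary values
are also set aside in the later work~\cite{CRT}. They need no special treatment
below.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent{\bf Notation.} We write $q=q_0$, so that $q\delta<1$, and
$\Sigma(\zeta)=\zeta_1+\cdots+\zeta_q$ for $\zeta\in\R^q$. It is convenient to
work with general weights.

\begin{definition}\label{def:adm}
Let $b_j$ be finitely supported real weights on $\Z$, and put
\[
B_j(\lambda)=\sum_\ell b_j(\ell)\rme^{\rmi\ell\lambda}\;,\qquad
\phi_j(x)=B_j(x/\gamma_j)\,\1_{\{|x|\leq\pi\gamma_j\}}\;.
\]
The sequence $(b_j)$ is \emph{admissible with limit $\phi$} if
$\sup_j\|\phi_j\|_\infty<\infty$ and $\phi_j\to\phi$ in $L^2(\R)$.
\end{definition}

For such a sequence, $|B_j|\leq C$ and
$\int_{-\pi}^\pi|B_j|^2=\|\phi_j\|_2^2/\gamma_j\leq C/\gamma_j$.
Lemma~\ref{lem:max}, with $w=|B_j|^2$ and $\varepsilon=A/\gamma_j$, therefore
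gives
\begin{equation}\label{e:key}
\gamma_j^{q\delta}\,\E\big[|B_j(S_p)|^2\,\1_{\{U_n>A/\gamma_j\}}\big]
\leq CA^{q\delta-1}\;,\qquad n\in\{q,q+1\},\ p\geq n,\ A>0\;,
\end{equation}
where $C$ does not depend on $j$, $p$ or $A$. The case $n=q$ will give the first
of the next two propositions, and the case $n=q+1$ the second.

\begin{proposition}\label{pro:lead}
Let $(b_j)$ be admissible with limit $\phi$. Then
$F_\phi(\zeta)=\phi(\Sigma(\zeta))\prod_{i=1}^q|\zeta_i|^{-d}$ is square
integrable on $\R^q$ and, in distribution,
\[
\gamma_j^{q\delta/2}\sum_\ell b_j(\ell)H_q(X_\ell)\longrightarrow
(f^*(0))^{q/2}\,\widehat I_q(F_\phi)\;.
\]
\end{proposition}

\begin{proposition}\label{pro:rest}
Let $(b_j)$ be admissible. Then
\[
R_j=\gamma_j^{q\delta/2}\sum_\ell b_j(\ell)
\Big(G(X_\ell)-\frac{c_q}{q!}H_q(X_\ell)\Big)\longrightarrow0
\quad\text{in }L^2(\Omega)\;.
\]
\end{proposition}

To deduce the theorem, fix $m,k$ and, for large $j$, take
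$b_j(\ell)=\gamma_j^{-K-1/2}h^{(K)}_{j+m}(\gamma_{j+m}k-\ell)$. By~(\ref{e:W}),
\[
\gamma_j^{-(d(q)+K)}W_{j+m,k}=\gamma_j^{q\delta/2}\sum_\ell b_j(\ell)G(X_\ell)\;.
\]
For these weights,
$B_j(\lambda)=\gamma_j^{-K-1/2}\rme^{\rmi k\gamma_{j+m}\lambda}\,
\widehat h^{(K)}_{j+m}(\lambda)$, so that
\[
\phi_j=D_{\gamma_{j+m}/\gamma_j}\psi_{j+m}\;,\qquad\text{where}\quad
(D_\rho u)(x)=\rho^{K+1/2}\rme^{\rmi k\rho x}u(\rho x)\;.
\]
The operator $D_\rho$ has norm $\rho^K$ on $L^2(\R)$. The map
$\rho\mapsto D_\rho u$ is continuous from $(0,\infty)$ to $L^2(\R)$ when $u$ is
continuous with compact support, and hence for every $u\in L^2(\R)$.
By~(\ref{e:scale}) and~(\ref{e:psi}), $(b_j)$ is thus admissible, with limit
\[
\phi(x)=(D_{\gammalim_m}\psi)(x)=\gammalim_m^{1/2}\,\rme^{\rmi k\gammalim_mx}\,
\frac{\widehat h_\infty(\gammalim_mx)}{(\rmi x)^K}\;.
\]
For this $\phi$ we have $\widehat I_q(F_\phi)=Y^{(q,K)}_{m,k}$. A finite real
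linear combination of admissible sequences is admissible, with the corresponding
combination of the limits, and $\widehat I_q(F_\phi)$ is linear in $\phi$. The
two propositions therefore give the convergence of every finite linear
combination of the normalized coefficients. Theorem~\ref{thm:main} follows by
the Cram\'er--Wold device. \hfill$\Box$

\subsection{Proof of Proposition~\ref{pro:lead}}

It suffices to show that each subsequence has a further subsequence along which
the conclusion holds. We may thus assume that $\phi_j\to\phi$ almost everywhere.
Put
\[
g_j(x)=\gamma_j^{-d}f^{1/2}(x/\gamma_j)\,\1_{\{|x|\leq\pi\gamma_j\}}\;.
\]
By~(\ref{e:sdf}) and~(\ref{e:fbound}), for $x\neq0$,
\begin{equation}\label{e:g}
g_j(x)\leq C|x|^{-d}\;,\qquad g_j(x)\to(f^*(0))^{1/2}|x|^{-d}\;.
\end{equation}
For each $j$, the Gaussian sequence
\[
\gamma_j^{-\delta/2}\int_\R\rme^{\rmi\ell x/\gamma_j}g_j(x)\,\rmd\widehat W(x)\;,
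\qquad\ell\in\Z\;,
\]
has covariance $r$, and so has the law of $X$. By~(\ref{e:ito}), the variable
$\gamma_j^{q\delta/2}\sum_\ell b_j(\ell)H_q(X_\ell)$ then has the law of
$\widehat I_q(F_j)$, where
\[
F_j(\zeta)=B_j(\Sigma(\zeta)/\gamma_j)\prod_{i=1}^qg_j(\zeta_i)\;.
\]
In view of~(\ref{e:iso}), it remains to show that $F_j$ converges in $L^2(\R^q)$
to $F=(f^*(0))^{q/2}F_\phi$.

For fixed $\zeta$ and large $j$ we have
$B_j(\Sigma(\zeta)/\gamma_j)=\phi_j(\Sigma(\zeta))$. Since the inverse image of a
null set under $\Sigma$ is a null set, (\ref{e:g}) shows that $F_j\to F$ almost
everywhere. Moreover $|F_j|\leq C\prod_i|\zeta_i|^{-d}$, and this bound is square
integrable on each cube $Q_A=[-A,A]^q$ because $2d<1$. Hence $F_j\to F$ in
$L^2(Q_A)$.

Outside the cube, the substitution $\zeta=\gamma_j\xi$ and~(\ref{e:key}) give
\[
\int_{\R^q\setminus Q_A}|F_j|^2
=\gamma_j^{q\delta}\,\E\big[|B_j(S_q)|^2\,\1_{\{U_q>A/\gamma_j\}}\big]
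\leq CA^{q\delta-1}\;.
\]
By Fatou's lemma, $F$ obeys the same bound. Therefore $F\in L^2(\R^q)$ and
\[
\limsup_{j\to\infty}\|F_j-F\|_2^2\leq CA^{q\delta-1}\;.
\]
Let $A\to\infty$ to conclude. \hfill$\Box$

\subsection{Proof of Proposition~\ref{pro:rest}}

Let $p\geq q+1$ and $A>0$. By independence and~(\ref{e:fbound}), the event
$\{U_{q+1}\leq A/\gamma_j\}$ has probability at most
$C(A/\gamma_j)^{(q+1)\delta}$. Use $|B_j|\leq C$ on this event
and~(\ref{e:key}) on its complement. This gives
\[
\gamma_j^{q\delta}\,\E\big[|B_j(S_p)|^2\big]
\leq C\big(A^{(q+1)\delta}\gamma_j^{-\delta}+A^{q\delta-1}\big)\;,
\]
with $C$ independent of $p$. By orthogonality, (\ref{e:chaos}) and~(\ref{e:var}),
\[
\E[R_j^2]=\sum_{p>q}\frac{c_p^2}{p!}\,\gamma_j^{q\delta}\,\E\big[|B_j(S_p)|^2\big]
\leq C\big(A^{(q+1)\delta}\gamma_j^{-\delta}+A^{q\delta-1}\big)\;.
\]
Let $j\to\infty$ and then $A\to\infty$. \hfill$\Box$

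\section{Auxiliary lemma}\label{sec:aux}

The following lemma bounds the contribution of the event that some frequency
exceeds $\varepsilon$. It uses nothing about $f$ beyond~(\ref{e:fbound}).

\begin{lemma}\label{lem:max}
Let $q\geq1$ be an integer with $q\delta<1$. There is a constant $C$, depending
only on $f$ and $q$, such that for every measurable $2\pi$--periodic function
$w\geq0$, all integers $p\geq n\geq q$ and all $\varepsilon>0$,
\[
\E\big[w(S_p)\,\1_{\{U_n>\varepsilon\}}\big]
\leq C\,n\,\varepsilon^{q\delta-1}\int_{-\pi}^\pi w(\lambda)\,\rmd\lambda\;.
\]
\end{lemma}

\begin{proof}
Let $T=\max(\varepsilon,U_{n-1})$. One of $|\xi_1|,\dots,|\xi_n|$ equals $U_n$,
and $S_p$ is symmetric in $\xi_1,\dots,\xi_n$. Hence
\[
\E\big[w(S_p)\,\1_{\{U_n>\varepsilon\}}\big]
\leq n\,\E\big[w(S_p)\,\1_{\{|\xi_n|\geq T\}}\big]\;.
\]
Integrate over $\xi_n$ with the other variables fixed. On $\{|\xi_n|\geq T\}$ we
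have $f(\xi_n)\leq CT^{\delta-1}$, and every translate of $w$ has the same
integral over $[-\pi,\pi]$. The right--hand side is thus at most
$Cn\,\E[T^{\delta-1}]\int_{-\pi}^\pi w$. Finally, since $n\geq q$, we have
$\P(U_{n-1}\leq t)\leq\P(|\xi_1|\leq t)^{q-1}\leq Ct^{(q-1)\delta}$. Writing
$T^{\delta-1}=(1-\delta)\int_T^\infty t^{\delta-2}\,\rmd t$, we obtain
\[
\E[T^{\delta-1}]
=(1-\delta)\int_\varepsilon^\infty\P(U_{n-1}\leq t)\,t^{\delta-2}\,\rmd t
\leq C\int_\varepsilon^\infty t^{q\delta-2}\,\rmd t
=\frac{C\,\varepsilon^{q\delta-1}}{1-q\delta}\;.
\]
\end{proof}

\end{document}
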